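\documentclass[11pt,letterpaper]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\renewcommand{\d}{{\rm d}}
\newcommand{\e}{\varepsilon}
\newcommand{\SG}{{\mathcal S}(G)}
\newcommand{\PP}{\mathbb P}
\newcommand{\Fix}{{\rm Fix}}
\newcommand{\supp}{{\rm supp}}

\begin{document}

\title{Stationary random subgroups of groups acting\\ on hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace*{-12mm}

\begin{abstract}
Osin proved that an ergodic invariant random subgroup of a countable group with a general type action on a hyperbolic space is geometrically dense or lies in the elliptic radical. We extend this theorem to stationary random subgroups of second countable groups, with no properness, discreteness or moment assumption. We also strengthen density: passing to the quotient by the subgroup shortens the displacement of the random walk by a linear amount. Exactly one new alternative appears, in which the subgroup fixes a random boundary point. For countable groups we determine when it is absent for a given walk, for some walk, and for all walks, and we show that for simple random walks the answer can depend on the generating set. In particular, every infinite stationary random subgroup of a countable acylindrically hyperbolic group is acylindrically hyperbolic.
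\end{abstract}

\section{Introduction}

Let $G$ be a second countable Hausdorff topological group; countable groups are always taken to be discrete. We equip the set $\SG$ of closed subgroups of $G$ with the $\sigma$-algebra generated by the sets $\{H\mid H\cap V\ne\emptyset\}$, where $V\subseteq G$ is open. Conjugation, $g.H=gHg^{-1}$, is a measurable action of $G$ on $\SG$. For countable $G$ this is the usual action on the compact space $\SG\subseteq\{0,1\}^G$.

\begin{defn}
Let $\mu$ be a Borel probability measure on $G$. A \emph{$\mu$-stationary random subgroup} (\emph{$\mu$-SRS}) of $G$ is a probability measure $\eta$ on $\SG$ such that $\eta=\int g.\eta\,d\mu(g)$. If $g.\eta=\eta$ for all $g\in G$, then $\eta$ is an \emph{invariant random subgroup} (\emph{IRS}) \cite{AGV}.
\end{defn}

An IRS is stationary for every $\mu$, but SRSs are much more common. For countable $G$, every non-empty closed invariant subset of $\SG$ carries one.

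\begin{ex}\label{ex}
Let a countable group $G$ act on a standard Borel space with a $\mu$-stationary probability measure. The law of the stabilizer $G_x$ of a random point $x$ is a $\mu$-SRS.
\end{ex}

Suppose now that $G$ acts continuously by isometries on a geodesic hyperbolic space $(S,\d)$, not necessarily proper. Fix $o\in S$ and write $\Lambda(H)\subseteq\partial S$ for the limit set of $H\le G$. We assume that the action is \emph{of general type}, that is, $\Lambda(G)$ is infinite and $G$ has no fixed point in $\partial S$. The \emph{elliptic radical} $E(G)$ is the kernel of the action on $\Lambda(G)$. A subgroup $H$ is \emph{geometrically dense} if $\Lambda(H)=\Lambda(G)$ and $H$ has no fixed point in $\partial S$. Osin \cite{Osi17} proved that for every IRS of a countable group $G$, almost every subgroup is geometrically dense or contained in $E(G)$. The purpose of this paper is to find the exact scope of this dichotomy and to strengthen its conclusion.

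Let $G_\mu$ be the closed semigroup generated by the support of $\mu$. We call $\mu$ \emph{generating} if $G_\mu=G$ and, more generally, \emph{admissible} if $G_\mu$ is a geometrically dense subgroup. Given independent elements $g_1,g_2,\ldots$ with law $\mu$, we consider the random walk and the reflected walk
\begin{equation}\label{walks}
w_n=g_1\cdots g_n,\qquad v_n=g_1^{-1}\cdots g_n^{-1}\qquad (w_0=v_0=1).
\end{equation}
For admissible $\mu$, the sequences $w_no$ and $v_no$ converge almost surely to points $w_\infty,v_\infty\in\Lambda(G)$ (Proposition \ref{conv}). Their laws are the \emph{harmonic measures} $\nu$ and $\check\nu$. A point $\xi\in\partial S$ is a \emph{horospherical limit point} of $H$ if $Ho$ meets every horoball centered at $\xi$. Finally, $H$ is \emph{locally elliptic} if its finitely generated subgroups have bounded orbits.

\begin{thm}\label{main}
Let $G$ be a second countable group with a continuous general type action on a hyperbolic space $S$. Let $\mu$ be admissible and let $\eta$ be a $\mu$-SRS. Then $\eta$-almost every $H$ satisfies exactly one of the following conditions.
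\begin{enumerate}
\item[(a)] $H\le E(G)$.
\item[(b)] $H$ is geometrically dense. Moreover, $\check\nu$-almost every point is a horospherical limit point of $H$, and almost surely
\begin{equation}\label{gap}
\liminf_{n\to\infty}\frac{\d(v_no,o)-\d(v_no,Ho)}{n}>0.
\end{equation}
\item[(c)] $H$ has unbounded orbits and fixes a unique point $\xi_H\in\partial S$.
\end{enumerate}
If (c) has positive probability, the conditional law of $\xi_H$ is $\nu$. If $G$ is countable, then almost every $H$ satisfying (c) is parabolic and locally elliptic, and in cases (a) and (c) the numerator in (\ref{gap}) is almost surely bounded.
\end{thm}

For ergodic $\eta$, the same alternative holds for almost all $H$. If $\mu$ has finite first moment, (\ref{gap}) says that the reflected walk escapes strictly more slowly in $H\backslash S$ than in $S$. For countable groups, this loss of speed therefore characterizes the geometrically dense SRSs. To our knowledge (\ref{gap}) is new even for IRSs of hyperbolic groups.

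\begin{cor}\label{cor0}
In Theorem \ref{main}, alternative (c) has probability zero if $\eta$ is an IRS. The same is true if $\eta$-almost every subgroup acts metrically properly on $S$.
\end{cor}

The first claim removes countability from Osin's theorem; for rank one Lie groups see \cite{7s}. The closest earlier work on SRSs is by Gekhtman and Levit \cite{GL}, who considered proper spaces $S$ and groups $G_\mu$ with full limit set. They showed that the limit set of an SRS, when non-empty, is the whole boundary or a point, and they proved the dichotomy for discrete SRSs. The second claim of Corollary \ref{cor0} contains the latter result. The assertion about horospherical limit points is in the spirit of the conservativity theorems for IRSs \cite{Can} and for confined subgroups \cite{CGYZ}.

One would like to know when (c) can be dropped. We say that \emph{the dichotomy holds for $\mu$} if, for every $\mu$-SRS, almost every subgroup is geometrically dense or contained in $E(G)$. For countable groups we give a complete answer. Let $\Fix(A)$ denote the set of points of $\Lambda(G)$ fixed by an element or a subset $A$ of $G$. We call $H\le G$ \emph{absorbing} if every finite subset of $H$ can be conjugated into every finite intersection of conjugates of $H$. Normal subgroups are obvious examples.

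\begin{thm}\label{crit}
Let $G$ be a countable group with a general type action on a hyperbolic space.
\begin{enumerate}
\item[(a)] The dichotomy holds for a given generating measure if and only if $\nu(\Fix(f))=0$ for all $f\in G\setminus E(G)$.
\item[(b)] It holds for some generating measure if and only if $\Fix(f)$ is nowhere dense in $\Lambda(G)$ for all $f\in G\setminus E(G)$.
\item[(c)] It holds for all generating measures if and only if every locally elliptic absorbing subgroup is contained in $E(G)$.
\end{enumerate}
\end{thm}

The measure in (b) is built by a scheme of Kaimanovich and Vershik \cite{KV}, which Hartman and Kalantar \cite{HK} applied to $C^*$-simplicity. The measure in (c) is built using record times as in \cite{FHTV}. That construction is close to the one of Cascioli, Gilabert Vio and Silva \cite{CGS}, who obtain amenable SRSs from a sufficient condition of the same kind.

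The dependence on the measure is already visible for simple random walks.

\begin{thm}\label{exthm}
There is a group $G=\langle a,s,t\rangle$ with $a^2=1$ and a general type action of $G$ on a tree with $E(G)=1$ such that the following hold.
\begin{enumerate}
\item[(a)] For the uniform measure on $\{a,s^{\pm1},t^{\pm1}\}$, the dichotomy fails, and some SRS is almost surely infinite and abelian.
\item[(b)] For the uniform measure on $\{a,s^{\pm1},(ts)^{\pm1}\}$, the dichotomy holds. In particular, every amenable SRS is trivial.
\end{enumerate}
\end{thm}

Nothing of this sort happens for acylindrical actions. Let $K(G)$ be the maximal finite normal subgroup of an acylindrically hyperbolic group $G$ \cite{DGO}. As in \cite{Osi17}, a subgroup is \emph{totally geometrically dense} if it is geometrically dense for all non-elementary acylindrical actions of $G$ on hyperbolic spaces. For invariant measures, the next two results are due to Osin.

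\begin{cor}\label{cor1}
Let $\mu$ be any generating measure on a countable acylindrically hyperbolic group $G$. For every $\mu$-SRS, almost every subgroup is either contained in $K(G)$, or totally geometrically dense and hence acylindrically hyperbolic.
\end{cor}

\begin{cor}\label{cor2}
For $G$ and $\mu$ as above, the stabilizers of an ergodic $\mu$-stationary action of $G$ are either almost surely acylindrically hyperbolic or almost surely contained in $K(G)$.
\end{cor}

We follow the plan of \cite{Osi17}: first isolate a recurrence property that does not mention the action, then study its geometric consequences. The recurrence along cyclic subgroups used there is not available for SRSs. We replace it by recurrence along sample paths, which comes from the random ergodic theorem, as in \cite{GL}. The idea behind (\ref{gap}) is that the walk follows a long loop of $H\backslash S$ at a positive proportion of times, and all these loops can be cut out.

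\section{Recurrent subgroups and random walks}

Fix a Borel probability measure $\mu$ on $G$. Let $(\Omega,\PP)=(G^{\mathbb N},\mu^{\mathbb N})$ be the space of increments $\omega=(g_1,g_2,\ldots)$ and let $\sigma$ be the shift. We use the notation (\ref{walks}) and put $x^y=y^{-1}xy$.

\begin{lem}\label{birk}
Let $\eta$ be a $\mu$-SRS and let $\mathcal A\subseteq\SG$ be $\eta$-measurable. For $\eta$-a.e. $H\in\mathcal A$, the set $\{n\mid H^{v_n}\in\mathcal A\}$ almost surely has positive density in $\mathbb N$.
\end{lem}

\begin{proof}
By stationarity, $T(\omega,H)=(\sigma\omega,g_1.H)$ preserves $\PP\times\eta$. We have $T^n(\omega,H)=(\sigma^n\omega,H^{v_n})$. By Birkhoff's theorem, the density exists and equals the conditional expectation of the indicator of $\Omega\times\mathcal A$ with respect to the $T$-invariant sets. This function is positive almost everywhere on $\Omega\times\mathcal A$.
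\end{proof}

\begin{defn}\label{dr}
A subgroup $H\in\SG$ is \emph{$\mu$-recurrent} if, for any open sets $V_1,\ldots,V_k\subseteq G$ that meet $H$, the set of $n$ such that $H^{v_n}$ meets each $V_i$ almost surely has positive lower density.
\end{defn}

\begin{prop}\label{rec}
For every $\mu$-SRS, almost every subgroup is $\mu$-recurrent.
\end{prop}

\begin{proof}
It is enough to consider sets $V_i$ from a countable base of $G$. Apply Lemma \ref{birk} to each of the countably many finite families of such sets.
\end{proof}

We will also need to prescribe the future of the walk after a return time.

\begin{lem}\label{lln}
Let $E\subseteq\Omega$ be measurable and let $r_n\in\{0,1\}$ be a measurable function of $g_1,\ldots,g_n$. Then almost surely
$$
\frac1N\sum_{n<N}r_n\big(1_E(\sigma^n\omega)-\PP(E)\big)\to0 .
$$
\end{lem}

\begin{proof}
If $E$ depends on the first $m$ coordinates only, the terms whose indices lie in one residue class modulo $m$ are bounded martingale differences, and the strong law applies. In general, choose such an event $E'$ with $\PP(E\triangle E')<\e$. By the ergodic theorem for $\sigma$, the averages for $E$ and $E'$ eventually differ by at most $2\e$.
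\end{proof}

\section{Harmonic measures of groups acting on hyperbolic spaces}

From now on $G$ is second countable and its action on $S$ is continuous and of general type. We abbreviate $\Lambda=\Lambda(G)$ and $|g|=\d(o,go)$.

\paragraph{3.1. Gromov products and types of actions.}
The facts collected here do not require properness; see \cite[Section 8]{Gro}, \cite{DSU,Ham} and \cite[Section 3]{Osi17}. The Gromov product $(x,y)_p=\frac12(\d(x,p)+\d(y,p)-\d(x,y))$ extends to $x,y\in\widehat S=S\cup\partial S$. It is invariant under isometries and $1$-Lipschitz in each variable lying in $S$. The sets $\{x\mid(x,\xi)_p>R\}$ form a base of neighborhoods of $\xi\in\partial S$. We fix $\delta>0$ so that, for all $x,y,z\in\widehat S$ and $p,q\in S$,
\begin{gather}
(x,z)_p\ge\min\{(x,y)_p,(y,z)_p\}-\delta,\label{hyp}\\
(x,q)_p+(x,p)_q\ge\d(p,q)-\delta,\label{sum}
\end{gather}
and so that all limit points of $(x_i,y_i)_p$ lie between $(x,y)_p$ and $(x,y)_p+\delta$ whenever $x_i,y_i\in S$ converge to $x,y$. If $x\in S$, the left side of (\ref{sum}) equals $\d(p,q)$. Since $Go$ is separable, $\Lambda$ is a Polish space, and $G$ acts on it continuously.

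A loxodromic element $g$ has two fixed points $g^\pm\in\partial S$. For any neighborhoods $U^\pm$ of them, $g^{\pm n}(\widehat S\setminus U^\mp)\subseteq U^\pm$ when $n$ is large. Loxodromic elements are \emph{independent} if their fixed sets are disjoint. Every subgroup $H\le G$ belongs to exactly one of the following classes.
\begin{enumerate}
\item[1)] \emph{Elliptic}: $H$ has bounded orbits.
\item[2)] \emph{Parabolic}: $|\Lambda(H)|=1$.
\item[3)] \emph{Lineal}: $|\Lambda(H)|=2$.
\item[4)] \emph{Quasi-parabolic}: $\Lambda(H)$ is infinite and $H$ fixes a point of $\partial S$.
\item[5)] \emph{General type}: $\Lambda(H)$ is infinite and $H$ fixes no point of $\partial S$.
\end{enumerate}
Loxodromic elements exist exactly in cases 3)--5). The union of the finite $H$-orbits in $\partial S$ is a single point of $\Lambda(H)$ in cases 2) and 4), is $\Lambda(H)$ in case 3), and is empty in case 5). Thus a subgroup fixing three boundary points is elliptic. In case 5), the set $\Lambda(H)$ has no isolated points, $H$ acts minimally on it, and the pairs $(h^+,h^-)$ for loxodromic $h\in H$ are dense in $\Lambda(H)^2$. The radical $E(G)$ is the largest normal elliptic subgroup of $G$.

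\paragraph{3.2. Convergence to the boundary.}
For countable groups the following result is due to Maher and Tiozzo \cite{MT}. We need it for arbitrary Borel measures, so we include a proof. It combines their use of horofunctions with the Schottky sets used in \cite{Gou}.

\begin{prop}\label{conv}
Let $\mu$ be admissible.
\begin{enumerate}
\item[(a)] The function $\theta(R)=\sup_{x\in Go}\PP\big(\sup_n(x,w_no)_o>R\big)$ tends to $0$ as $R\to\infty$.
\item[(b)] Almost surely, $w_no$ converges to a point $w_\infty\in\Lambda$. Its law $\nu$ satisfies
\begin{equation}\label{shadow}
\nu\{\xi\mid(x,\xi)_o>R\}\le\theta(R)\qquad\text{for all }x\in Go.
\end{equation}
It has no atoms, has support $\Lambda$, and is the only $\mu$-stationary probability measure on $\Lambda$.
\end{enumerate}
\end{prop}

The image $\check\mu$ of $\mu$ under inversion is admissible too, so the proposition also applies to $v_n$ and $\check\nu$.

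\begin{proof}
(a) For $y\in Go$, define $\beta_y\colon Go\to\mathbb R$ by $\beta_y(x)=\d(x,y)-\d(o,y)$. The closure $X$ of these functions under pointwise convergence is compact and metrizable. The formula $(g\beta)(x)=\beta(g^{-1}x)-\beta(g^{-1}o)$ defines a continuous action on $X$ with $g\beta_y=\beta_{gy}$. Put $(x,\beta)_o=\frac12(\d(o,x)-\beta(x))$, so that $(x,\beta_y)_o=(x,y)_o$. By continuity, (\ref{hyp}) holds for $p=o$ when one of the three points is in $X$ and the others are in $Go$. Likewise
$$
(go,g\beta)_o+(g^{-1}o,\beta)_o=|g|,\qquad |(gx,g\beta)_o-(x,\beta)_o|\le|g|.
$$
Take a $\mu$-stationary probability measure $\lambda$ on $X$ and set
$$
\tau(R)=\sup_{x\in Go}\lambda\{\beta\mid(x,\beta)_o>R\},\qquad\tau_\infty=\lim_{R\to\infty}\tau(R).
$$
We first show that $\tau_\infty=0$.

Fix $N$. Taking high powers of $N$ pairwise independent loxodromic elements of $G_\mu$, we find $C>0$ and open sets $V_1,\ldots,V_N\subseteq G$ meeting $G_\mu$ such that
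$$
(f_io,f_jo)_o<C,\qquad(f_i^{-1}o,f_j^{-1}o)_o<C,\qquad|f_i|>2C+3\delta
$$
for all $f_i\in V_i$, $f_j\in V_j$ with $i\ne j$. Let $x\in Go$, $\beta\in X$, and choose one $f_i$ in each $V_i$. By (\ref{hyp}), all indices except at most two satisfy both $(x,f_io)_o\le C+\delta$ and $(f_i^{-1}o,\beta)_o\le C+\delta$. For these indices $(f_io,f_i\beta)_o>C+2\delta$, and (\ref{hyp}) gives $(x,f_i\beta)_o\le C+2\delta$.

The measure $\bar\mu=\sum_{k\ge1}2^{-k}\mu^{*k}$ charges every $V_i$. Let $\rho$ be the average of its normalized restrictions to the $V_i$. Then $\bar\mu=\alpha\rho+(1-\alpha)\rho'$ for some $\alpha\in(0,1)$ and some probability measure $\rho'$. As $\lambda=\bar\mu*\lambda$, for $R\ge C+2\delta$ we obtain
$$
\tau(R)\le\frac{2\alpha}N+(1-\alpha)\int\tau(R-|g|)\,d\rho'(g).
$$
Letting $R\to\infty$ gives $\tau_\infty\le2/N$. Hence $\tau_\infty=0$.

Choose $R_0\ge0$ with $\tau(R_0)\le1/2$. Given $x\in Go$ and $R$, let
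$$
u(g)=\lambda\{\beta\mid(x,g\beta)_o>R-R_0-\delta\}.
$$
Then $u(w_n)$ is a non-negative martingale. Suppose that $(x,go)_o>R$, so that $|g|>R$. Every $\beta$ with $(g^{-1}o,\beta)_o\le R_0$ satisfies $(go,g\beta)_o>R-R_0$ and therefore $(x,g\beta)_o>R-R_0-\delta$. Thus $u(g)\ge1/2$. Doob's maximal inequality now yields $\theta(R)\le2\tau(R-R_0-\delta)$.

(b) Fix $L>0$. For some $k$ we have $\PP(|w_k|>4L)>0$. Considering disjoint blocks of $k$ increments, we see that the first time $T$ with $|w_T|>2L$ is almost surely finite. By the strong Markov property, with probability at least $1-\theta(L)$ we have $(o,w_no)_{w_To}\le L$ for all $n\ge T$. In that event $(w_To,w_no)_o>L$, so $(w_mo,w_no)_o>L-\delta$ for all $m,n\ge T$. Letting $L\to\infty$ proves convergence.

Inequality (\ref{shadow}) follows from the definition of $\theta$. It excludes atoms, because every $\xi\in\Lambda$ is a limit of points of $Go$. The measure $\nu$ is $\bar\mu$-stationary, so its support is mapped into itself by $\bar\mu$-almost every element, and hence by all of $G_\mu$. By minimality the support is $\Lambda$.

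Finally, let $\xi\in\Lambda$. The point $w_n^{-1}o$ has the same law as $v_no$, and $v_\infty\ne\xi$ almost surely. Hence $(w_n^{-1}o,\xi)_o$ is bounded in probability. By (\ref{sum}), $(w_no,w_n\xi)_o\ge|w_n|-(w_n^{-1}o,\xi)_o-\delta$, so $w_n\xi\to w_\infty$ in probability. Thus $\mu^{*n}*\nu'\to\nu$ for every probability measure $\nu'$ on $\Lambda$, which gives uniqueness.
\end{proof}

\section{A trichotomy for SRSs of groups acting on hyperbolic spaces}

In this section $\mu$ is admissible. Given $H\le G$, we write
$$
\Delta_n=|v_n|-\d(v_no,Ho)\ge0 .
$$

\paragraph{4.1. Geometry of recurrent subgroups.}
The main step is the following.

\begin{thm}\label{main1}
Every $\mu$-recurrent subgroup $H$ of general type satisfies condition (b) of Theorem \ref{main}.
\end{thm}

\begin{proof}
Take independent loxodromic elements $h_1,h_2\in H$. There is $C>0$ such that $(h_1^lo,h_2^lo)_o\le C$ and $(h_i^{-l}o,h_i^+)_o\le C$ for all $l\ge1$ and $i=1,2$. For a large $l$, the points $y_i=h_i^lo$ satisfy
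\begin{equation}\label{yi}
(y_1,y_2)_o\le C,\qquad(o,h_i^+)_{y_i}\le C,\qquad\d(o,y_i)\ge4C+6\delta+2.
\end{equation}
The set $\{z\mid(z,h_i^+)_{y_i}>C+\delta\}$ is a neighborhood of $h_i^+$ in $\widehat S$, and by (\ref{hyp}) its points satisfy $(o,z)_{y_i}\le C+\delta$. Since $\check\nu$ has full support, there is $m\ge1$ such that both events
$$
E_i=\{\omega\mid(o,v_jo)_{y_i}\le C+\delta\text{ for all }j\ge m\}
$$
have positive probability.

The open sets $V_i=\{g\mid\d(go,y_i)<1\}$ meet $H$. Call a time $n$ \emph{$i$-ready} if $H^{v_n}$ meets $V_i$ and $(v_n^{-1}o,y_i)_o\le C+\delta$. By (\ref{hyp}) and (\ref{yi}), the last inequality always holds for at least one $i$. So every $n$ for which $H^{v_n}$ meets both $V_1$ and $V_2$ is $1$-ready or $2$-ready. Call $n$ \emph{good} if, for some $i$, it is $i$-ready and $\sigma^n\omega\in E_i$. Being $i$-ready depends only on $g_1,\ldots,g_n$. Therefore recurrence and Lemma \ref{lln} show that the good times almost surely have positive lower density.

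We claim that if $n$ is good and $k\ge n+m$, then
\begin{equation}\label{good}
(o,v_ko)_{v_no}\le C+2\delta\qquad\text{and}\qquad\Delta_k\ge\Delta_n+1.
\end{equation}
Let $i$ be as in the definition of a good time, and put $x=v_n^{-1}o$, $y=y_i$, $z=v_n^{-1}v_ko$. Then $(x,y)_o\le C+\delta$ and $(o,z)_y\le C+\delta$. Hence $(y,z)_o=\d(o,y)-(o,z)_y>C+2\delta$, and (\ref{hyp}) forces $(x,z)_o\le C+2\delta$. This is the first inequality. It follows that
\begin{equation}\label{long}
\begin{aligned}
|v_k|=\d(x,z)&=|v_n|+\d(o,y)+\d(y,z)-2(x,z)_o-2(o,z)_y\\
&\ge|v_n|+\d(y,z)+2.
\end{aligned}
\end{equation}
On the other hand, pick $g\in H^{v_n}\cap V_i$ and let $h=v_ngv_n^{-1}\in H$. Then $\d(v_ko,hv_no)=\d(z,go)\le\d(y,z)+1$, and so
\begin{equation}\label{short}
\d(v_ko,Ho)\le\d(v_no,Ho)+\d(y,z)+1.
\end{equation}
Subtracting (\ref{short}) from (\ref{long}) proves the claim.

Among any $j$ good times in $[0,k-m]$, there are at least $j/m$ that are pairwise at least $m$ apart. Iterating (\ref{good}) along them gives $\Delta_k\ge j/m$. This proves (\ref{gap}).

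Next, let $n$ be good and choose $h\in H$ with $\d(v_no,ho)\le|v_n|-\Delta_n+1$. For $k\ge n+m$, the first inequality in (\ref{good}) gives
\begin{align*}
2(ho,v_ko)_o-|h|&=|v_k|-\d(v_ko,ho)\\
&\ge|v_k|-\d(v_ko,v_no)-\d(v_no,ho)\ \ge\ \Delta_n-2C-4\delta-1.
\end{align*}
Letting first $k$ and then $n$ tend to infinity, we get $\sup_{h\in H}\big(2(ho,v_\infty)_o-|h|\big)=\infty$. This says that $v_\infty$ is a horospherical limit point of $H$. In particular, the closed set $\Lambda(H)$ has full $\check\nu$-measure, so it equals $\Lambda$. Being of general type, $H$ is geometrically dense.
\end{proof}

Recall that $H$ acts \emph{metrically properly} if $\{h\in H\mid|h|\le D\}$ is finite for every $D$.

\begin{lem}\label{proper}
If a $\mu$-recurrent subgroup $H$ acts metrically properly and fixes a point $\xi\in\partial S$, then $H$ is finite.
\end{lem}

\begin{proof}
The group $H$ is countable and $\check\nu$ has no atoms. We can therefore fix a sample path whose limit $\zeta=v_\infty$ differs from $\xi$ and from the fixed points of all loxodromic elements of $H$. We may also assume that this path satisfies Definition \ref{dr} for all finite families taken from a countable base of $G$. The stabilizer $H_\zeta$ fixes two boundary points and has no loxodromic elements. So it is elliptic, hence finite. Moreover, $B=\sup_n(\xi,v_no)_o$ is finite.

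Fix $D$. Suppose that $h\in H$ and $\d(x,hx)\le D$, where $x=v_no$ for some $n$. Then $(\xi,x)_o$ and $(\xi,x)_{ho}$ are at most $B+D$. Since $|\d(x,o)-\d(x,ho)|\le D$, both $(x,ho)_o$ and $(x,o)_{ho}$ are at least $(|h|-D)/2$. By (\ref{sum}), one of $(\xi,ho)_o$ and $(\xi,o)_{ho}$ is at least $(|h|-\delta)/2$. Applying (\ref{hyp}) at the corresponding base point, we get $|h|\le2B+3D+3\delta$.

Thus only finitely many elements of $H$ move some $v_no$ by at most $D$. Those that do so for infinitely many $n$ fix $\zeta$. Consequently, for all large $n$, the group $H^{v_n}$ has at most $|H_\zeta|$ elements $g$ with $|g|\le D$. If $H$ were infinite, then for a suitable $D$ it would meet $|H_\zeta|+1$ disjoint basic open subsets of $\{g\mid|g|<D\}$. This contradicts recurrence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We start with measurability. The sets $\mathcal A_D=\{H\mid|h|\le D\text{ for all }h\in H\}$ are measurable. So is the set of $(H,\xi,\xi')\in\SG\times\Lambda^2$ such that $H$ preserves $\{\xi,\xi'\}$: its complement is a countable union of sets $\{H\mid H\cap V\ne\emptyset\}\times U$ with $V$ and $U$ open. The projection of a measurable set along a Polish factor is universally measurable \cite[Theorem III.23]{CV}. In view of Section 3.1, the sets and maps used below are therefore measurable for the completion of $\eta$. We now go through the types of $H$.

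\emph{Elliptic subgroups.} By Lemma \ref{birk}, for a.e. $H\in\mathcal A_D$ we almost surely have $H^{v_n}\in\mathcal A_D$ infinitely often. At such times every element of $H$ moves $v_no$ by at most $D$, so $H$ fixes $v_\infty$. Hence the closed set $\Fix(H)$ has full $\check\nu$-measure, and $H\le E(G)$.

\emph{Lineal subgroups.} Let $\mathcal B_D$ consist of the lineal subgroups whose limit points $\xi,\xi'$ satisfy $(\xi,\xi')_o\le D$. For $H\in\mathcal B_D$, almost surely $v_\infty\notin\{\xi,\xi'\}$. By (\ref{sum}), both $(\xi,o)_{v_no}$ and $(\xi',o)_{v_no}$ then tend to infinity, and by (\ref{hyp}) so does $(\xi,\xi')_{v_no}$. Thus $H^{v_n}\notin\mathcal B_D$ for large $n$. By Lemma \ref{birk}, $\eta(\mathcal B_D)=0$ for every $D$.

\emph{Subgroups of general type.} Almost all of them satisfy (b), by Proposition \ref{rec} and Theorem \ref{main1}.

\emph{Parabolic and quasi-parabolic subgroups.} These satisfy (c) and form a conjugation invariant set. If it has positive measure, then $\eta$ conditioned on it is stationary. The map $H\mapsto\xi_H\in\Lambda$ is equivariant, so the law of $\xi_H$ is stationary and equals $\nu$ by Proposition \ref{conv}.

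The three conditions exclude each other, since $E(G)$ is elliptic.

Suppose that $G$ is countable. It has countably many finitely generated non-elliptic subgroups, and each fixes at most two boundary points. As $\nu$ has no atoms, $\xi_H$ is almost surely not one of these points. So in case (c), $H$ is almost surely locally elliptic. It then has no loxodromic elements and is parabolic. Finally, $|v_n|-\d(v_no,ho)\le2(ho,v_no)_o$ for all $h\in H$. Hence $\Delta_n$ can be unbounded only if $v_\infty\in\Lambda(H)$, which has probability zero when $|\Lambda(H)|\le1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor0}]
If $\eta$ is invariant and (c) has positive probability, then $\nu$ is $G$-invariant. This is impossible, since $\nu$ has no atoms and thus $g^n\nu$ converges to the Dirac measure at $g^+$ for any loxodromic $g$. The second claim follows from Proposition \ref{rec} and Lemma \ref{proper}.
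\end{proof}

\paragraph{4.2. Acylindrically hyperbolic groups.}
In the rest of the paper $G$ is countable and $\mu$ is generating. The null set in Theorem \ref{main} depends on the action, whereas Corollary \ref{cor1} concerns all acylindrical actions at once. For this reason we need a statement about individual recurrent subgroups.

\begin{prop}\label{free}
If a $\mu$-recurrent subgroup $H$ contains an element $f$ with $\nu(\Fix(f))=0$, then $H$ is geometrically dense.
\end{prop}

\begin{proof}
Let $b_n=(v_n^{-1}o,fv_n^{-1}o)_o$. The element $v_n^{-1}$ has the same law as $w_n$, and $fw_\infty\ne w_\infty$ almost surely. Hence $\sup_n\PP(b_n>R)\to0$ as $R\to\infty$. By Fatou's lemma, the expected lower density of $\{n\mid b_n>R\}$ tends to $0$. By monotonicity in $R$, the lower density itself tends to $0$ almost surely. On the other hand, $\{n\mid f\in H^{v_n}\}$ has positive lower density. So almost surely there are $R$ and infinitely many $n$ such that $b_n\le R$ and $h_n=v_nfv_n^{-1}\in H$.

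For these $n$ we have $|h_n|=\d(v_n^{-1}o,fv_n^{-1}o)\ge2|v_n|-|f|-2R$ and $\d(h_n^{\pm1}o,v_no)\le|v_n|+|f|$. Therefore $(h_n^{\pm1}o,v_no)_o\ge|v_n|-|f|-R$, and both $h_no$ and $h_n^{-1}o$ converge to $v_\infty$. As $\check\nu$ has full support, $\Lambda(H)=\Lambda$.

Given $\xi\in\partial S$, choose such a path with $v_\infty\ne\xi$. Then $(h_no,h_n\xi)_o\ge|h_n|-(h_n^{-1}o,\xi)_o-\delta\to\infty$. Hence $h_n\xi\to v_\infty$, and $H$ does not fix $\xi$.
\end{proof}

\begin{lem}\label{levy}
Let $B\subseteq\Lambda$ be Borel. For almost every path with $w_\infty\in B$, we have $\nu((w_nz)^{-1}B)\to1$ for all $z\in G$.
\end{lem}

\begin{proof}
Since $\nu(w_n^{-1}B)=\PP(w_\infty\in B\mid g_1,\ldots,g_n)$, the case $z=1$ is L\'evy's zero-one law. For general $z$, choose $k$ with $\mu^{*k}(z)>0$. Stationarity gives $\mu^{*k}(z)\,\nu(z^{-1}B')\le\nu(B')$ for all Borel $B'$. Apply this to $B'=\Lambda\setminus w_n^{-1}B$.
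\end{proof}

A loxodromic element $g$ is \emph{WPD} \cite{BF} if for every $D$ there is $N$ such that only finitely many elements of $G$ move both $o$ and $g^No$ by at most $D$.

\begin{lem}\label{wpd}
If $G$ contains a WPD element, then $\nu(\Fix(f))=0$ for every $f\notin E(G)$.
\end{lem}

\begin{proof}
Choose $R$ with $\theta(R)<1/4$ and put $D=2R+\delta$. If $\nu(\Fix(h))\ge1/2$, then by (\ref{shadow}) some $\xi\in\Fix(h)$ satisfies $(ho,\xi)_o\le R$ and $(o,\xi)_{ho}=(h^{-1}o,\xi)_o\le R$. By (\ref{sum}), $|h|\le D$.

Let $g$ be WPD and let $N$ correspond to $D$. Suppose that $\nu(\Fix(f))>0$. Since $\Fix(f^z)=z^{-1}\Fix(f)$, Lemma \ref{levy} provides conjugates $f_n$ of $f$ with $\nu(\Fix(f_n^z))\to1$ for all $z$. Taking $z=1$ and $z=g^N$, we see that $f_n$ eventually moves $o$ and $g^No$ by at most $D$. So the sequence $(f_n)$ takes finitely many values, and one of them has a fixed set of full measure. That conjugate of $f$ lies in $E(G)$, and hence so does $f$.
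\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor1} and \ref{cor2}]
By Proposition \ref{rec}, it suffices to consider a $\mu$-recurrent subgroup $H\not\le K(G)$. Take any non-elementary acylindrical action of $G$ on a hyperbolic space. It is of general type \cite[Theorem 1.1]{Osi16}, its loxodromic elements are WPD, and $E(G)=K(G)$ \cite[Section 4.2]{Osi17}. By Lemma \ref{wpd} and Proposition \ref{free}, $H$ is geometrically dense. The action of $H$ is then non-elementary and acylindrical. This proves Corollary \ref{cor1}. Corollary \ref{cor2} follows by Example \ref{ex} and ergodicity.
\end{proof}

\section{Actions satisfying the dichotomy}

\paragraph{5.1. The three criteria.}
We prove the parts of Theorem \ref{crit} in order.

\begin{proof}[Proof of Theorem \ref{crit}(a)]
Sufficiency follows from Propositions \ref{rec} and \ref{free}. Conversely, the stabilizer $G_\xi$ of a $\nu$-random point is a $\mu$-SRS and is never geometrically dense. If the dichotomy holds, then $G_\xi=E(G)$ for $\nu$-almost all $\xi$.
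\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}(b)]
Necessity follows from (a), as $\nu$ has full support. For sufficiency, write $G=\{c_1,c_2,\ldots\}$. We define finitely supported probability measures $\mu_k$ by induction. Let $Z_k$ be the set of products of at most $k2^k$ elements from the supports of $\mu_1,\ldots,\mu_{k-1}$, including the empty product. The set
$$
F_k=\bigcup\{z^{-1}\Fix(c_i)\mid z\in Z_k,\ i\le k,\ c_i\notin E(G)\}
$$
is closed, nowhere dense, and contains $F_{k-1}$. Choose $2k$ disjoint non-empty open sets $U_1^\pm,\ldots,U_k^\pm\subseteq\Lambda\setminus F_k$ and loxodromic elements $b_1,\ldots,b_k$ with $b_j^{\pm1}(\Lambda\setminus U_j^\mp)\subseteq U_j^\pm$. A point of $\Lambda$ is sent into $F_k$ by at most one of the elements $b_j^{\pm1}$. Let $\mu_k$ be the law of a uniformly chosen entry of the list $b_1^{\pm1},\ldots,b_k^{\pm1},c_k^{\pm1}$. Then
\begin{equation}\label{avoid}
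\mu_k\{g\mid g\xi\in F_k\}\le\frac3{2k}\qquad\text{for all }\xi\in\Lambda.
\end{equation}

The measure $\mu=\sum_{k\ge1}2^{-k}\mu_k$ is symmetric and has full support. We sample an increment by choosing a \emph{level} $l$ with probability $2^{-l}$ and then an element with law $\mu_l$. Let $c_i\notin E(G)$, let $k\ge i$, and let $T$ be the first step of level at least $k$. The mean of $T$ is $2^{k-1}$, so $w_{T-1}\in Z_k$ with probability at least $1-1/(2k)$. We have $w_\infty=w_{T-1}g_T\xi$, where $\xi$ is independent of the first $T$ steps. If $w_{T-1}\in Z_k$ and $w_\infty\in\Fix(c_i)$, then $g_T\xi\in F_k\subseteq F_l$, where $l\ge k$ is the level of $g_T$. By (\ref{avoid}), $\nu(\Fix(c_i))\le2/k$. Let $k\to\infty$ and apply (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}(c)]
Note that $H$ is absorbing if and only if, for all finite $A\subseteq H$ and $Z\subseteq G$, there is $b\in G$ with $A^{bz}\subseteq H$ for all $z\in Z$.

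Suppose that the dichotomy fails for some $\mu$. By (a), $\nu(\Fix(f))>0$ for some $f\notin E(G)$. If $A,Z\subseteq G$ are finite and $\nu(\Fix(A))>0$, then by Lemma \ref{levy} the set
$$
\bigcup_{b\in G}\ \bigcap_{z\in Z}(bz)^{-1}\Fix(A)
$$
has full measure. Choose $\xi\in\Fix(f)$ that lies in all these sets, and in no null set of the form $\Fix(A)$ with $A$ finite. Put $H=G_\xi$, so that $H\not\le E(G)$. For finite $A\subseteq H$, the set $\Fix(A)$ has positive measure. It is therefore infinite, and $\langle A\rangle$ is elliptic. Moreover, for finite $Z$ there is $b$ with $bZ\xi\subseteq\Fix(A)$, which means that $A^{bz}\subseteq H$ for all $z\in Z$. Thus $H$ is locally elliptic and absorbing.

Conversely, let $H$ be locally elliptic and absorbing, and let $f\in H\setminus E(G)$. Write $G=\{c_4,c_5,\ldots\}$. Consider independent random \emph{levels} in $\{4,5,\ldots\}$, each of which is at least $k$ with probability $4/k$. Choose $N_k$ so that, with probability at least $1-2^{-k}$, one of the first $N_k$ levels exceeds $k$. We define elements $b_4,b_5,\ldots$ by induction. Let $Z_k$ be the set of products of at most $N_k$ elements of $\{b_j,c_j\mid j<k\}$, including the empty product. Put $A_k=\{f^u\mid u\in Z_k\}\cap H$ and choose $b_k$ with $A_k^{b_kz}\subseteq H$ for all $z\in Z_k$.

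Let a step of level $k$ be $c_k$ with probability $2^{-k}$ and $b_k$ otherwise. This defines a measure $\mu$ of full support. For $k\ge4$, consider the following events:
\begin{enumerate}
\item[1)] the first two steps of level at least $k$ both have level $k$;
\item[2)] the first step of level $k$ is not $b_k$;
\item[3)] none of the first $N_k$ levels exceeds $k$.
\end{enumerate}
Their probabilities are at most $(k+1)^{-2}$, $2^{-k}$ and $2^{-k}$. Summing over $k\ge4$, we see that with probability at least $1/2$ none of them occurs.

In that case $f^{w_n}\in H$ for all $n$, by induction on $n$. Indeed, let $k$ be the largest of the first $n$ levels. It occurs only once among them, say at time $j$. Moreover, $g_j=b_k$ and $n<N_k$. Thus $w_n=w_{j-1}b_kz$ with $w_{j-1},z\in Z_k$. By the inductive hypothesis $f^{w_{j-1}}\in A_k$, and so $f^{w_n}\in H$.

Hence $f\in w_n.H$ with probability at least $1/2$, for every $n$. Any weak limit point of the Ces\`aro averages of the laws of $w_n.H$ is a $\mu$-SRS. It gives mass at least $1/2$ to the clopen set of subgroups containing $f$. It is also concentrated on the locally elliptic subgroups, which form a closed invariant subset of $\SG$. None of these is geometrically dense, so the dichotomy fails for $\mu$.
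\end{proof}

\paragraph{5.2. Dependence on the generating set.}
Let $F$ be the free group on $s,t$. For a reduced word $u\in F$, let $\ell_s(u)$ and $\ell_t(u)$ count its letters $s^{\pm1}$ and $t^{\pm1}$. Let $\phi$ be the automorphism of $F$ with $\phi(s)=s$ and $\phi(t)=ts$.

\begin{lem}\label{freq}
Let $u_n$ be the random walk on $F$ with increments uniform on $\{1,s^{\pm1},t^{\pm1}\}$. Almost surely $\ell_t(u_n)=\ell_t(\phi(u_n))\to\infty$, and
$$
\frac{\ell_s(u_n)}{\ell_t(u_n)}\to1,\qquad\frac{\ell_s(\phi(u_n))}{\ell_t(\phi(u_n))}\to\frac43 .
$$
\end{lem}

\begin{proof}
The length of $u_n$ grows linearly and, given its length, $u_n$ is a uniformly distributed reduced word. Apply the large deviation bound for finite Markov chains and the Borel--Cantelli lemma. Almost surely, each letter occurs in $u_n$ with asymptotic frequency $1/4$, and each reduced word of length two with asymptotic frequency $1/12$.

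Let $u=s^{k_0}t^{e_1}s^{k_1}\cdots t^{e_r}s^{k_r}$ be reduced, with $e_i=\pm1$. Applying $\phi$ adds $1$ to $k_i$ if $e_i=1$, and subtracts $1$ from $k_i$ if $e_{i+1}=-1$. In particular $k_i$ is unchanged when $e_i=-e_{i+1}$, so no letters $t^{\pm1}$ cancel. It follows that
$$
\ell_t(\phi(u))=\ell_t(u),\qquad\ell_s(\phi(u))=\ell_s(u)+\ell_t(u)-2M(u),
$$
where $M(u)$ is the number of subwords $ts^{-1}$ and $st^{-1}$ in $u$. The second limit is therefore $(1-\frac4{12})/\frac12=\frac43$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exthm}]
By Lemma \ref{freq}, we can fix $C>0$ so that, with positive probability, every $u_n$ satisfies
\begin{equation}\label{Y}
\ell_s(u)\le\tfrac76\,\ell_t(u)+C.
\end{equation}
Let $Y\subsetneq F$ be the set of reduced words all of whose prefixes satisfy (\ref{Y}). The walk visits every prefix of $u_n$, so it stays in $Y$ forever with positive probability. In contrast, almost surely, for each $y\in F$ we have $y\phi(u_n)\notin Y$ for all large $n$.

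Let $A$ be the elementary abelian $2$-group with basis $\{a_y\mid y\in Y\}$. Consider its HNN-extension with two stable letters
$$
G=\big\langle A,s,t\ \big|\ a_y^{\,x}=a_{yx}\ \text{ whenever }x\in\{s,t\}\text{ and }y,yx\in Y\big\rangle .
$$
Put $a=a_1$. Since $Y$ is closed under taking prefixes, $a_y=a^y$ for $y\in Y$, and so $G=\langle a,s,t\rangle$. Let $S$ be the Bass--Serre tree and let $o$ be the vertex with stabilizer $A$. The retraction $\pi\colon G\to F$ kills all conjugates of $A$. Hence $F$ acts freely on $S$, and the action of $G$ is of general type.

For $b\in A$, let $\supp(b)\subseteq Y$ be the set of indices of the basis elements occurring in $b$. The natural homomorphism $G\to\mathbb Z_2\wr F$ is injective on $A$. Computing in the wreath product, we find that
\begin{equation}\label{supp}
b\in A\ \text{ and }\ b^g\in A\qquad\text{imply}\qquad\supp(b)\,\pi(g)\subseteq Y .
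\end{equation}
As $Y\ne F$, the conjugates of $A$ have trivial intersection. A normal elliptic subgroup fixes one vertex and hence all of them, so $E(G)=1$.

(a) For the first measure, the process $\pi(w_n)$ has the law of $u_n$. If it stays in $Y$, then $a^{w_n}=a_{\pi(w_n)}$ for all $n$, by induction and because $A$ is abelian. In this event $a$ fixes every vertex $w_no$, and thus $w_\infty$. So $\nu(\Fix(a))>0$ and the dichotomy fails.

The law of $G_\xi$ under $\nu$, conditioned on $G_\xi\ne1$, is an SRS. By Theorem \ref{main}, almost every such subgroup has unbounded orbits and is locally elliptic. It is therefore infinite. Its finitely generated subgroups are conjugate into $A$, so it is abelian.

(b) For the second measure, the process $\pi(w_n)$ has the law of $\phi(u_n)$. Suppose that $\nu(\Fix(f))>0$ for some $f\ne1$. By Lemma \ref{levy}, $\nu(\Fix(f^{w_n}))\to1$ with positive probability. The ends of the branches at $o$ through $so$, $s^{-1}o$ and $to$ form three sets of positive $\nu$-measure. Along such a path there is thus $m$ such that, for all $n\ge m$, the element $f^{w_n}$ fixes an end in each of these branches. It then fixes $o$ and lies in $A$.

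Choose $y\in\supp(f^{w_m})$. By (\ref{supp}), $y\pi(w_m)^{-1}\pi(w_n)\in Y$ for all $n\ge m$. By the first paragraph of the proof this has probability zero, a contradiction. Hence the dichotomy holds by Theorem \ref{crit}(a). Geometrically dense subgroups contain non-abelian free groups, so every amenable SRS is trivial.
\end{proof}

\end{document}
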